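\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{motthm}{Theorem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Pp}{\mathcal P}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Xx}{\mathcal X}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\op}{\mathrm{op}}
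\newcommand{\fr}{\mathrm{fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\mmod}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\PSh}{PSh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{The Adams isomorphism for compact Lie groups and for stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the abstract Adams isomorphism of Cnossen, Lenz, and Linskens from finite groups to all compact Lie groups, assuming neither stability nor a monoidal structure. We also replace their cocontinuity hypothesis by a strictly weaker one, which is necessary and sufficient. The result applies in particular to $G$-global spectra. Using the same description of the norm map, we prove the motivic Adams isomorphism for all proper \'etale morphisms of linearly scalloped stacks, answering a question of Bachmann.
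\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Adams \cite{Ada84} discovered that the orbits of a free action of a finite group can stably be computed as fixed points. Lewis, May, and Steinberger \cite[Theorem~II.7.1]{LMS86} found the general form of this statement. Let $N$ be a closed normal subgroup of a compact Lie group $G$, and let $\nn$ be its Lie algebra with the adjoint action of $G$. Then every $N$-free genuine $G$-spectrum $X$ comes with an equivalence
\[
(S^{\nn}\wedge X)/N\simeq X^N
\]
of genuine $G/N$-spectra, the \emph{Adams isomorphism}.

For finite $G$, where the twist disappears, Cnossen, Lenz, and Linskens \cite{CLL} showed that this is not special to spectra. Their main theorem gives an Adams isomorphism in every equivariantly presentable and equivariantly semiadditive global category,\footnote{`Category' always means `$\infty$-category' below.} provided that the functor $(-)^N$ preserves all colimits. The purpose of this article is to remove the finiteness assumption, and to determine exactly what happens without the assumption on colimits.

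We work with \emph{global categories} in the sense of Brink and Lenz \cite{BL26}, that is, functors $\Cc\colon\Glo^\op\to\Cat$ on the global orbit category of all compact Lie groups. We assume that $\Cc$ is pointed and \emph{equivariantly presentable}. Thus $\Cc$ takes values in $\PrL$, and restriction along the inclusion $p\colon H\hookrightarrow G$ of a closed subgroup has a left adjoint $p_\sharp$ satisfying base change. Pointed $G$-spaces then act on $\Cc(G)$, and a collapse map induces a transformation
\[
p_\sharp X\longrightarrow p_*(S^L\wedge X),\qquad L=T_{eH}(G/H).
\]
We say that $\Cc$ \emph{has Wirthm\"uller isomorphisms} if these maps and their base changes are invertible (Definition~\ref{def:global-W}). For finite groups this is a consequence of equivariant semiadditivity. In general it holds as soon as representation spheres act invertibly, but it does not force $\Cc$ to be stable.

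Let $\Ff_N$ be the family of closed subgroups $H\leqslant G$ with $H\cap N=e$. An object $X\in\Cc(G)$ is \emph{$N$-free} if $E\Ff_{N+}\wedge X\to X$ is invertible. Inflation $\Cc(G/N)\to\Cc(G)$ has a right adjoint $(-)^N$, and a partial left adjoint $-/N$ defined on the $N$-free objects.

\begin{mainthm}[Theorem~\ref{thm:lie}]
Let $\Cc$ be a pointed equivariantly presentable global category with Wirthm\"uller isomorphisms, and let $N$ be a closed normal subgroup of a compact Lie group $G$. For $N$-free $X\in\Cc(G)$ there is a natural map
\[
\Nm\colon (S^{\nn}\wedge X)/N\longrightarrow X^N
\]
in $\Cc(G/N)$ with the following properties.
\begin{enumerate}[\upshape(1)]
\item It is invertible if $X$ is induced from a subgroup in $\Ff_N$.
\item On the category of $N$-free objects, it is the terminal transformation from a colimit-preserving functor to $(-)^N$.
\item It is invertible for all $N$-free $X$ if and only if $(-)^N$ preserves colimits of $N$-free objects.
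\end{enumerate}
The same holds for global categories defined only on finite groups.
\end{mainthm}

Here is what the theorem gives in some cases of interest.
\begin{enumerate}[(1)]
\item For genuine $G$-spectra we get the theorem of Lewis, May, and Steinberger for all compact Lie groups (Example~\ref{ex:spectra}).
\item For $G$-global spectra we get a global Adams isomorphism for all compact Lie groups (Example~\ref{ex:global}). To our knowledge this was only known for finite groups \cite{Tig22,CLL}.
\item For Borel equivariant objects the norm need not be invertible (Example~\ref{ex:borel}), so the condition in (3) is not automatic.
\item For finite groups we recover the main theorem of \cite{CLL}, and already here the improvement is strict. Example~\ref{ex:strict} is a global category that has all Adams isomorphisms, although $(-)^N$ fails to preserve colimits for every $N\neq e$.
\end{enumerate}
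We deduce the Main Theorem from an axiomatic statement, Theorem~\ref{thm:abstract}, which also contains the version for atomic orbital subcategories in \cite[Theorem~4.8]{CLL}.

The proof in \cite{CLL} rests on the compatibility of norm maps with composition, together with an embedding into a larger parametrized category. We use neither. Instead we describe the norm as a special value of the \emph{exchange map} $g_\sharp f'_*\to f_*g'_\sharp$, which compares the two ways of combining induction with fixed points.

This description is also useful in motivic homotopy theory. There the free objects are induced along maps that are not proper, so the Wirthm\"uller isomorphism does not apply to them. We treat the exchange map by a compactification argument and obtain a positive answer to \cite[Question~1.8]{Bac22}.

\begin{motthm}[Motivic Adams isomorphism, Theorem~\ref{thm:motivic}]
Let $f\colon\Xx\to\Yy$ be a proper \'etale morphism of linearly scalloped stacks, not necessarily representable. Then the Adams transformation $f_\sharp X\to f_*X$ is invertible for every $f$-free $X\in\SH(\Xx)$.
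\end{motthm}

In particular Bachmann's \emph{Adams hypothesis} holds. By \cite[Remark~1.2]{Bac22}, his motivic Guillou--May theorem therefore extends to all tame Deligne--Mumford stacks with affine diagonal. We do not treat morphisms with positive-dimensional relative stabilizers.

\subsection*{Related work}
The problem of finding a formal proof of the Adams isomorphism was raised by May \cite{May03}. The closest predecessor of our Main Theorem is \cite{CLL}, from which we take the notion of free objects and the reduction to induced ones. The approaches of Hu \cite{Hu03} and Sanders \cite{San19} do allow compact Lie groups. However, the first is specific to parametrized equivariant spectra, and the second needs rigidly-compactly generated tensor triangulated categories, which excludes global spectra and all unstable examples.

That a norm map should be an assembly map is an idea of Klein \cite{Kle01}; see also \cite[Theorem~I.4.1]{NS18} and \cite{Rak26}. Quigley and Shah \cite{QS21} developed it for genuine spectra when the quotient group is finite. Cnossen \cite{Cno23} studied twisted norm maps for presentably symmetric monoidal parametrized categories, and related Wirthm\"uller isomorphisms for compact Lie groups to the invertibility of representation spheres. Our functor $\mathbb D$ in Section~\ref{sec:adams} is a non-monoidal form of the dualizing objects in these works.

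Building a comparison map from an exchange map and a diagonal is standard in the theory of six operations, as is the reduction of exchange to open immersions \cite{Ayo07,CD19}. Motivic Adams maps were considered by Hoyois \cite[Section~1.4.1]{Hoy17}. Gepner and Heller \cite{GH23} proved the motivic Adams isomorphism for $[X/G]\to[X/(G/N)]$ with $G$ finite, constant, and tame.

\subsection*{Outline}
Section~\ref{sec:recollections} fixes the categorical framework, and Section~\ref{sec:wirth} introduces Wirthm\"uller maps. We prove the axiomatic theorem in Section~\ref{sec:adams} and apply it to compact Lie groups in Section~\ref{sec:lie}. Section~\ref{sec:motivic} contains the motivic theorem. Appendix~\ref{app} records the properties of exchange maps that we need.

\section{Recollections on coefficient systems}\label{sec:recollections}

\begin{definition}
A \emph{context} is an $\infty$-topos $\Bb$ with a class of maps, called \emph{faithful}, such that:
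\begin{enumerate}[(a)]
\item the class contains the equivalences and is closed under composition, base change, and passage to diagonals;
\item for each $A\in\Bb$, the full subcategory $\Bb_A\subseteq\Bb_{/A}$ of faithful maps is closed under colimits.
\end{enumerate}
\end{definition}

Factoring a morphism of $\Bb_A$ through its graph shows that it is itself faithful.

\begin{example}\label{ex:glo}
The category $\Glo$ has an object $BG$ for each compact Lie group $G$. The space of maps $BK\to BG$ is the homotopy orbit space of the conjugation action of $G$ on the space of continuous homomorphisms $K\to G$. The assignment $G/H\mapsto BH$ extends to a fully faithful functor
\[
-\mmod G\colon\Spc_G\longrightarrow\PSh(\Glo)_{/BG}.
\]
It preserves colimits and finite limits, and it turns restriction along any homomorphism into base change; see \cite{Rez14,BL26}. Call a map in $\PSh(\Glo)$ faithful if each of its base changes to a representable $BG$ lies in the image of $-\mmod G$. This defines a context with $\Bb_{BG}\simeq\Spc_G$.
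\end{example}

\begin{example}\label{ex:orbital}
Let $P\subseteq T$ be an atomic orbital subcategory. The same recipe, applied to the embeddings $\PSh(P_{/A})\to\PSh(T)_{/A}$, makes $\PSh(T)$ a context; see \cite[Section~3]{CLL23b}. This includes the analogue of Example~\ref{ex:glo} for finite groups.
\end{example}

\begin{definition}
A \emph{coefficient system} on a context $\Bb$ is a limit-preserving functor $\Cc\colon\Bb^\op\to\PrL$ with pointed values, such that for each faithful $p$ the functor $p^*$ has a left adjoint $p_\sharp$, and these left adjoints satisfy base change along arbitrary maps.
\end{definition}

In Example~\ref{ex:glo} these are the pointed equivariantly presentable global categories, extended to presheaves by limits, and we write $\Cc(G)=\Cc(BG)$. In Example~\ref{ex:orbital} they are the pointed $P$-presentable $T$-categories. The functor $p_\sharp$ is denoted $p_!$ in \cite{CLL}; we reserve that symbol for Section~\ref{sec:motivic}. Until then we fix a coefficient system $\Cc$.

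\subsection{Tensoring}
For $z\colon Z\to A$ faithful and $X\in\Cc(A)$, put $Z\otimes X=z_\sharp z^*X$. This object corepresents $Y\mapsto\Hom(z^*X,z^*Y)$. Hence it is functorial in $Z\in\Bb_A$, and by descent it preserves colimits in $Z$. For a pointed object $K$ of $\Bb_A$, let $K\wedge X$ be the cofiber of $X\to K\otimes X$. This action of pointed objects commutes with all restriction functors, and base change gives the projection formulas
\[
(p_\sharp K)\wedge X\simeq p_\sharp(K\wedge p^*X),\qquad K\wedge p_\sharp Y\simeq p_\sharp(p^*K\wedge Y)
\]
for faithful $p$. We often omit restrictions of $K$ from the notation.

\subsection{Parametrized functors}
Any map $A'\to A$ defines a functor
\[
\Cc_{A'}\colon\Bb_A^\op\to\Cat,\qquad U\mapsto\Cc(U\times_AA').
\]
An \emph{$A$-functor} is a natural transformation between two such functors that preserves zero objects. It comes with comparison maps
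\[
\BC\colon q_\sharp FX\to Fq_\sharp X,\qquad \tau\colon K\wedge FX\to F(K\wedge X),
\]
where $q\colon V\to U$ is a map in $\Bb_A$ and $K$ is a pointed object of $\Bb_V$. The first is the Beck--Chevalley map, and the second comes from the corepresenting property of $\otimes$. Both are natural in $F$ and compatible with composition of $A$-functors. We call $F$ \emph{cocontinuous} if it preserves colimits levelwise and all maps $\BC$ are invertible. In that case all maps $\tau$ are invertible too.

Every map $h$ over $A$ gives a cocontinuous $A$-functor $h^*$. Its levelwise right adjoints commute with restriction along faithful maps, so they form a right adjoint $A$-functor $h_*$; see \cite[Section~3.2]{MW24}. If $h$ is faithful, then $h_\sharp$ is a cocontinuous $A$-functor. By the projection formula, so is $K\wedge-$ for each pointed object $K$ of $\Bb_A$.

\section{Wirthm\"uller maps}\label{sec:wirth}

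For a finite group, the map from induction to coinduction is obtained by projecting $G/H\times G/H$ onto its diagonal. For a Lie group one collapses onto a tubular neighborhood of the diagonal instead. The following construction covers both.

\begin{construction}
Let $p\colon M\to A$ be faithful, with diagonal $\delta\colon M\to M\times_AM$. A \emph{collapse} for $p$ consists of a pointed object $S$ of $\Bb_M$, called its \emph{sphere}, and a map $c\colon S^0\to\delta_\sharp S$ of pointed objects of $\Bb_{M\times_AM}$. It determines a transformation of $A$-functors
\[
\tilde w\colon p^*p_\sharp X\simeq\pr_{1\sharp}\pr_2^*X\xrightarrow{\ c\ }\pr_{1\sharp}(\delta_\sharp S\wedge\pr_2^*X)\simeq S\wedge X,
\]
whose adjoint we denote by $w\colon p_\sharp X\to p_*(S\wedge X)$. A collapse can be pulled back along any map $h\colon A'\to A$. Since $h^*$ commutes with each step of the construction, it carries $\tilde w$ to the corresponding map for the base change of $p$.
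\end{construction}

\begin{definition}
A faithful map $p$ is \emph{Wirthm\"uller} for $\Cc$, with sphere $S$, if it has a collapse $(S,c)$ such that $w$ is invertible for $p$ and for all of its base changes.
\end{definition}

We ask for no compatibility between the collapses of different maps. Invertibility of $w$ says that $\tilde w$ induces equivalences
\begin{equation}\label{eq:W}
\Hom(Y,p_\sharp X)\xrightarrow{\ \sim\ }\Hom(p^*Y,S\wedge X).
\end{equation}
Both sides turn colimits in the base into limits. In a presheaf topos it is therefore enough to consider base changes to representables.

\begin{example}\label{ex:semiadd}
In Example~\ref{ex:orbital}, let $p$ be a finite disjoint union of maps in $P$. Then $\delta$ is the inclusion of a summand, and projection to this summand is a collapse with sphere $S^0$. The resulting $w$ is the norm map of \cite[Construction~4.3.6]{CLL23a}. So $p$ is Wirthm\"uller whenever $\Cc$ is $P$-semiadditive.
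\end{example}

\begin{example}\label{ex:tangential}
Let $M$ be a closed smooth $G$-manifold, regarded as an object of $\Bb_{BG}$. Let $K$ be the cofiber of $(M\times M\smallsetminus\delta M)_+\to S^0$ in pointed $G$-spaces over $M\times M$. A tubular neighborhood writes $M\times M$ as the homotopy pushout of $M\leftarrow S(TM)\to M\times M\smallsetminus\delta M$. Hence $K\simeq\delta_\sharp S^{TM}$, and we call $S^0\to K$ the \emph{tangential collapse}. It is compatible with restriction along homomorphisms.
\end{example}

\begin{definition}\label{def:global-W}
A pointed equivariantly presentable global category \emph{has Wirthm\"uller isomorphisms} if, for each closed subgroup $H\leqslant G$, the tangential collapse of $G/H$ exhibits $BH\to BG$ as Wirthm\"uller.
\end{definition}

Following \cite{BL26}, we call $\Cc$ \emph{representation stable} if $S^V\wedge-$ is an autoequivalence of $\Cc(G)$ for every $G$ and every finite-dimensional $G$-representation $V$. The next statement is essentially known \cite{Wir74,LMS86,Cno23}. We include the classical argument in order to have it in the form we use.

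\begin{proposition}\label{prop:repstable}
A representation stable equivariantly presentable global category has Wirthm\"uller isomorphisms.
\end{proposition}

\begin{proof}
It suffices to verify \eqref{eq:W} for every $G$ and every closed smooth $G$-manifold $M$. Embed $M$ in a representation $V$, with normal bundle $\nu$ and Pontryagin--Thom map $t\colon S^V\to M^\nu=p_\sharp S^\nu$. Consider the map
\[
\theta\colon p^*S^V\xrightarrow{\ t\ }p^*p_\sharp S^\nu\simeq\pr_{1\sharp}\pr_2^*S^\nu\longrightarrow\pr_{1\sharp}(K\wedge\pr_2^*S^\nu)
\]
of pointed $G$-spaces over $M$. Its fiber over $x\in M$ is the $G_x$-map from $S^V$ to the cofiber of $(M\smallsetminus x)^\nu\to M^\nu$. This is the collapse onto a small disk around $x$, so $\theta$ is an equivalence.

Put $RX=S^{-V}\wedge p_\sharp(S^\nu\wedge X)$. Then $t$ induces $\eta\colon\id\to Rp^*$, while $\tilde w$ and the equivalence $S^{TM}\wedge S^\nu\simeq p^*S^V$ induce $\epsilon\colon p^*R\to\id$. After smashing with $S^V$, the triangle composite $p^*Y\to p^*Rp^*Y\to p^*Y$ is equivalent to $\theta\wedge p^*Y$, and hence invertible. Up to invertible twists, the other triangle composite is
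\[
S^V\wedge p_\sharp X'\to(p\times p)_\sharp(\pr_1^*S^\nu\wedge\pr_2^*X')\to(p\times p)_\sharp(K\wedge\pr_1^*S^\nu\wedge\pr_2^*X')
\]
with $X'=S^\nu\wedge X$. Write $(p\times p)_\sharp=p_\sharp\pr_{2\sharp}$ and note that $S^0\to K$ is invariant under exchanging the two factors. The projection formula then identifies this composite with the equivalence $p_\sharp(\theta\wedge X')$.

As both triangle composites are invertible, $\epsilon$ induces equivalences $\Hom(Y,RX)\simeq\Hom(p^*Y,X)$. This gives \eqref{eq:W}, because $S^V$, and therefore also $S^\nu$, acts invertibly.
\end{proof}

\section{The twisted Adams isomorphism}\label{sec:adams}

Let $\Cc$ be a coefficient system on a context $\Bb$. In this section we fix:
\begin{enumerate}[({A}1)]
\item a map $f\colon A\to B$ whose diagonal $\Delta\colon A\to A\times_BA$ is Wirthm\"uller, with sphere $S_f$;
\item a monomorphism $i\colon E\to A$, written as the colimit in $\Bb_A$ of a small diagram of maps $p_j\colon V_j\to A$ such that each $fp_j$ is Wirthm\"uller.
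\end{enumerate}
The map $f$ need not be faithful. However, $g\coloneqq fi$ is faithful, since it is the colimit of the maps $fp_j$.

\begin{definition}
An object $X\in\Cc(A)$ is \emph{free} if $E\otimes X\to X$ is invertible. We write $\Cc(A)_\fr$ for the full subcategory of free objects.
\end{definition}

Since $i$ is a monomorphism, base change shows that $i_\sharp$ is fully faithful with image $\Cc(A)_\fr$. The free objects are thus closed under colimits and under $S_f\wedge-$, and they include all objects $p_{j\sharp}Z$. On $\Cc(A)_\fr$ the functor $f_\sharp\coloneqq g_\sharp i^*$ preserves colimits. It is a partial left adjoint of $f^*$, because $\Hom(g_\sharp i^*X,Y)\simeq\Hom(i_\sharp i^*X,f^*Y)$.

\begin{construction}\label{con:norm}
Regard $A\times_BA$ as an object over $A$ through $\pr_1$, and consider the $A$-functor $\mathbb D=\pr_{1*}\Delta_\sharp\colon\Cc_A\to\Cc_A$. By (A1) there is an equivalence of $A$-functors
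\begin{equation}\label{eq:D}
\mathbb D\xrightarrow{\ w\ }\pr_{1*}\Delta_*(S_f\wedge-)\simeq S_f\wedge-.
\end{equation}
The value of $\mathbb D$ at $U\in\Bb_A$ is $f_{U*}s_{U\sharp}$, where $f_U\colon U\times_BA\to U$ is the projection and $s_U\colon U\to U\times_BA$ is the graph of $U\to A$. For $U=E$ we have a diagram
\[
\begin{tikzcd}
E\ar[r,"s_E"]\ar[dr,equal]&E\times_BA\ar[r,"g'"]\ar[d,"f_E"]&A\ar[d,"f"]\\
&E\ar[r,"g"']&B
\end{tikzcd}
\]
in which the square is cartesian and $g's_E=i$. Using the exchange map of Appendix~\ref{app}, we define the \emph{norm} of a free object $X$ as
\[
\Nm\colon f_\sharp(S_f\wedge X)\simeq g_\sharp f_{E*}s_{E\sharp}i^*X\xrightarrow{\ \Ex_g\ }f_*g'_\sharp s_{E\sharp}i^*X\simeq f_*X.
\]
\end{construction}

\begin{theorem}[Twisted Adams isomorphism]\label{thm:abstract}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}[\upshape(1)]
\item The norm is invertible at $p_{j\sharp}Z$ for all $j$ and all $Z\in\Cc(V_j)$.
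\item For every colimit-preserving $F\colon\Cc(A)_\fr\to\Cc(B)$, the norm induces an equivalence
\[
\Nat\bigl(F,f_\sharp(S_f\wedge-)\bigr)\xrightarrow{\ \sim\ }\Nat\bigl(F,f_*|_{\Cc(A)_\fr}\bigr).
\]
\item The norm is invertible at every free object if and only if the restriction of $f_*$ to $\Cc(A)_\fr$ preserves colimits.
\end{enumerate}
\end{theorem}

Before turning to the proof we record a consequence, obtained as in \cite[Corollary~4.9]{CLL}.

\begin{corollary}
If $\Cc(A)$ and $\Cc(B)$ are stable, then the norm is invertible at every compact free object.
\end{corollary}

\begin{proof}
A free object $X$ is the colimit of the objects $p_{j\sharp}p_j^*X$. If it is compact, it is a retract of a finite colimit of these. Source and target of the norm are exact, so part (1) applies.
\end{proof}

The proof of the theorem needs two lemmas. The first says that the base changes of $f_*$ preserve parametrized colimits of objects induced along the graph.

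\begin{lemma}\label{lem:graph}
Let $q\colon V\to U$ be a map in $\Bb_A$, with base change $q'\colon V\times_BA\to U\times_BA$, and let $K$ be a pointed object of $\Bb_V$. For $Z\in\Cc(V)$ and $X=s_{V\sharp}Z$, the maps
\[
\Ex_q\colon q_\sharp f_{V*}X\to f_{U*}q'_\sharp X\qquad\text{and}\qquad\tau\colon K\wedge f_{V*}X\to f_{V*}(K\wedge X)
\]
are invertible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ex}(1), these are the comparison maps $\BC$ and $\tau$ of the $A$-functor $\pr_{1*}$, evaluated at the image of $Z$ under $\Delta_\sharp$. Composing them with the images of the comparison maps of $\Delta_\sharp$ gives the comparison maps of $\mathbb D$. Now $\Delta_\sharp$ is cocontinuous, and so is $\mathbb D$ by \eqref{eq:D}. We conclude by two-out-of-three.
\end{proof}

\begin{lemma}\label{lem:wirth-ex}
Let $h\colon V\to B$ be Wirthm\"uller with sphere $S$. Let $f'\colon V\times_BA\to V$ and $h'\colon V\times_BA\to A$ be the projections, and let $X\in\Cc(V\times_BA)$. If $\tau\colon S\wedge f'_*X\to f'_*(S\wedge X)$ is invertible, then so is $\Ex_h\colon h_\sharp f'_*X\to f_*h'_\sharp X$.
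\end{lemma}

\begin{proof}
The vertical maps in the diagram
\[
\begin{tikzcd}
h_\sharp f'_*X\ar[rr,"\Ex_h"]\ar[d,"w"']&&f_*h'_\sharp X\ar[d,"f_*w"]\\
h_*(S\wedge f'_*X)\ar[r,"h_*\tau"']&h_*f'_*(S\wedge X)\ar[r,"\sim"']&f_*h'_*(S\wedge X)
\end{tikzcd}
\]
are invertible, so it suffices to show that the diagram commutes. Transpose both composites along the left adjoint $f'^*h^*\simeq h'^*f^*$, and identify their common source with $h'^*h'_\sharp f'^*f'_*X$ by base change. Let $\epsilon\colon f'^*f'_*X\to X$ be the counit.

By Lemma~\ref{lem:ex}(2), the upper composite becomes $\tilde w\circ h'^*h'_\sharp(\epsilon)$. The map $\tau$ is adjoint to $S\wedge\epsilon$, by naturality of $\tau$ with respect to the counit. Moreover $f'^*$ carries $\tilde w$ for $h$ to $\tilde w$ for $h'$. Hence the lower composite becomes $(S\wedge\epsilon)\circ\tilde w$. The two agree by naturality of $\tilde w$.
\end{proof}

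\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
For (1), put $V=V_j$ and write $p_j=iq$ with $q\colon V\to E$. We have $q's_V=s_Eq$. So by Lemma~\ref{lem:ex}(3), the exchange map for $gq=fp_j$ at the object $s_{V\sharp}Z$ factors as
\[
g_\sharp q_\sharp f_{V*}s_{V\sharp}Z\xrightarrow{\ g_\sharp\Ex_q\ }g_\sharp f_{E*}s_{E\sharp}q_\sharp Z\xrightarrow{\ \Ex_g\ }f_*i_\sharp q_\sharp Z.
\]
The first map is invertible by Lemma~\ref{lem:graph}. The composite is invertible by Lemma~\ref{lem:wirth-ex}, whose hypothesis is supplied by Lemma~\ref{lem:graph} with $K$ the sphere of $fp_j$. Hence the second map is invertible, and this is the norm at $p_{j\sharp}Z$.

For (2), let $F'\colon\Cc(A)_\fr\to\Cc(B)$ be any functor and define
\[
(\Phi F')(X)=\colim_jF'(V_j\otimes X).
\]
There is a map $\Phi F'\to F'$, natural in $F'$. It is invertible when $F'$ preserves colimits, since $\colim_jV_j\otimes X\simeq X$ for free $X$. If $F$ preserves colimits, the composite
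\[
\Nat(F,F')\to\Nat(\Phi F,\Phi F')\to\Nat(\Phi F,F')
\]
is therefore an equivalence, being restriction along $\Phi F\to F$. Thus $\Nat(F,F')$ is a retract of $\Nat(\Phi F,\Phi F')$, naturally in $F'$. By (1) the map $\Phi(\Nm)$ is invertible, so $\Nat(F,\Nm)$ is a retract of an equivalence.

For (3), the condition is necessary because the source of the norm preserves colimits. If the target does too, then $\Nm$ is equivalent to $\Phi(\Nm)$.
\end{proof}

\begin{remark}\label{rk:unique}
The proof of (2) applies to any transformation from a colimit-preserving functor to $f_*$ that satisfies (1). So (1) determines the norm up to an automorphism of its source. In this sense it agrees with the earlier constructions whenever they apply.
\end{remark}

\begin{remark}
Let $P\subseteq T$ be atomic orbital, let $\Cc$ be $P$-presentable and $P$-semiadditive, and let $f$ be a map in $T$ as in \cite[Theorem~4.8]{CLL}. The base changes of $\Delta$ to representables are then finite disjoint unions of maps in $P$. So the diagonal of $\Delta$ is a summand inclusion, and (A1) holds with $S_f=S^0$ by Example~\ref{ex:semiadd}. Let $E\subseteq A$ be the union of the images of all maps $p$ in $P$ with $fp$ in $P$. The \v Cech nerve writes $E$ as a colimit of finite fiber products of such maps, which gives (A2). Hence Theorem~\ref{thm:abstract} contains the cited theorem.
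\end{remark}

\section{Adams isomorphisms for compact Lie groups}\label{sec:lie}

We now take the context of Example~\ref{ex:glo}. Let $N$ be a closed normal subgroup of a compact Lie group $G$, put $Q=G/N$, and let $f\colon BG\to BQ$ be the quotient map. For every homomorphism $K\to Q$ we have
\begin{equation}\label{eq:pullback}
BK\times_{BQ}BG\simeq B(K\times_QG)
\end{equation}
in $\PSh(\Glo)$. Indeed, for each compact Lie group $L$ the map $\Hom(L,G)\to\Hom(L,Q)$ of spaces of homomorphisms is a $G$-map between disjoint unions of orbits, and hence a fibration. The same is true of $G\to Q$, and \eqref{eq:pullback} follows by taking homotopy orbits.

We take $E=E\Ff_N\mmod G$. The free objects are then the $N$-free objects of the introduction, and $f_\sharp=-/N$ and $f_*=(-)^N$.

\begin{theorem}[Adams isomorphism for global categories]\label{thm:lie}
Let $\Cc$ be a pointed equivariantly presentable global category with Wirthm\"uller isomorphisms, defined on all compact Lie groups or on all finite groups. For $N$-free $X\in\Cc(G)$ there is a natural map $\Nm\colon(S^\nn\wedge X)/N\to X^N$. It is invertible on objects induced from subgroups in $\Ff_N$, and it is terminal among transformations from colimit-preserving functors on $N$-free objects to $(-)^N$. It is invertible for all $N$-free $X$ if and only if $(-)^N$ preserves colimits of $N$-free objects.
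\end{theorem}

\begin{proof}
We check the assumptions of Theorem~\ref{thm:abstract}. By \eqref{eq:pullback}, the diagonal of $f$ is induced by the diagonal inclusion $G\hookrightarrow G\times_QG$, so it is Wirthm\"uller. The map $(a,b)\mapsto ab^{-1}$ identifies $(G\times_QG)/G$ with $N$, on which $G$ acts by conjugation. Hence $S_f=S^\nn$.

The $G$-space $E\Ff_N$ is subterminal, and it is the colimit of the orbits $G/H$ with $H\in\Ff_N$. For such $H$ the homomorphism $H\to Q$ is injective, so $BH\to BQ$ is Wirthm\"uller.
\end{proof}

\begin{example}[Equivariant spectra]\label{ex:spectra}
Genuine $G$-spectra form a representation stable equivariantly presentable global category \cite{BL26}. Inflation preserves the compact generators given by orbits, so $(-)^N$ preserves colimits. Proposition~\ref{prop:repstable} and Theorem~\ref{thm:lie} thus give the classical Adams isomorphism.

Connective spectra are closed under colimits, restriction, and induction, and so they inherit \eqref{eq:W}. They form a global category with Wirthm\"uller isomorphisms that is not stable.
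\end{example}

\begin{example}[Global spectra]\label{ex:global}
The category of $G$-global spectra \cite{Sch22} is the localization of orthogonal $G$-spectra at the maps inverted by all functors $\pi_*^K(\alpha^*-)$, where $\alpha\colon K\to G$ runs through the homomorphisms of compact Lie groups. Brink and Lenz \cite{BL26} show that these categories form a representation stable and \emph{globally} presentable global category. In particular, right adjoints satisfy base change along all maps.

The $K$-global sphere corepresents $\pi_0^K$: the forgetful functor to genuine $K$-spectra has a left adjoint, given by projective cofibrant replacement, and this preserves the sphere. For $\alpha\colon K\to Q$, base change and \eqref{eq:pullback} therefore give
\[
\pi_*^K(\alpha^*X^N)\cong\pi_*^{K\times_QG}(\pr_2^*X).
\]
It follows that the exact functor $(-)^N$ preserves sums, and hence all colimits. We obtain an equivalence of $G/N$-global spectra
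\[
(S^\nn\wedge X)/N\simeq X^N
\]
for every compact Lie group $G$ and every $N$-free $G$-global spectrum $X$.
\end{example}

\begin{example}[Borel objects]\label{ex:borel}
Let $\Ee$ be presentable and stable, and let $\Cc(G)$ be the category of $\Ee$-valued local systems on the classifying space of $G$. This global category is equivariantly presentable and representation stable, and all its objects are $N$-free. The norm is the assembly map $(S^\nn\wedge X)_{hN}\to X^{hN}$ of \cite{Kle01,NS18}. Take $\Ee$ to be the derived category of $\mathbb Q$. Then the norm is invertible for all finite groups. For $G=N=U(1)$ and $X=\mathbb Q$, however, its source is connective and its target is not.
\end{example}

\begin{example}[Adams isomorphisms without cocontinuity]\label{ex:strict}
For finite $G$, let $\Cc(G)$ be the category of $G$-equivariant families of rational vector spaces on the set $G^{\mathbb N}$, with $G$ acting by conjugation. The action groupoid of $G^{\mathbb N}$ is the groupoid of functors $BF\to BG$, where $F$ is the free group on $\mathbb N$. The construction $\Fun(BF,-)$ preserves coproducts and pullbacks of finite groupoids, and it takes faithful functors to finite coverings. Hence $\Cc$ is equivariantly presentable and equivariantly semiadditive. For $y\in Q^{\mathbb N}$ we have
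\[
(X^N)_y=\Bigl(\prod_{x\mapsto y}X_x\Bigr)^N.
\]
If $N\neq e$, the lifts $x$ of $y$ form infinitely many $N$-orbits, so $(-)^N$ does not preserve sums. The main theorem of \cite{CLL} thus applies to no nontrivial $N$.

On the other hand, an $N$-free object is supported on the union of the sets $H^{\mathbb N}$ with $H\in\Ff_N$, and each of these contains at most one lift of $y$. On $N$-free objects the product is therefore taken over a fixed finite set. So $(-)^N$ preserves colimits of such objects, and Theorem~\ref{thm:lie} gives Adams isomorphisms for all $N\trianglelefteq G$.
\end{example}

\section{Adams isomorphisms in motivic homotopy theory}\label{sec:motivic}

\subsection{Statement}
We follow the conventions of \cite{Bac22}; all stacks are quasi-compact and quasi-separated. Call a stack \emph{basic} if it is quasi-projective over some $[\Spec R/G]$, where $G$ is an embeddable linearly reductive group scheme over an affine base. Basic stacks have the resolution property. A \emph{linearly scalloped} stack has a Nisnevich cover by quasi-affine \'etale maps from basic stacks. In particular, finite \'etale subgroups of its stabilizers have order prime to the characteristic.

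We use the following standard properties of the stable categories $\SH(\Xx)$ of genuine motivic spectra on such stacks; see \cite[Theorem~6.18]{Hoy17} and \cite[Theorem~A and Appendix~A]{KR21}.
\begin{enumerate}[({M}1)]
\item Every morphism $f$ induces an adjunction $f^*\dashv f_*$ with $f^*$ symmetric monoidal. The functor $f_*$ preserves colimits, since locally on the target $f^*$ sends compact generators to compact objects. Restriction to a Nisnevich cover is conservative.
\item For $p$ smooth and quasi-projective, $p^*$ has a left adjoint $p_\sharp$ satisfying base change and the projection formula. If $p$ is a vector bundle, then $p^*$ is fully faithful.
\item For a closed immersion $z$ with quasi-compact open complement $u$, there are cofiber sequences $u_\sharp u^*\to\id\to z_*z^*$ and $z_*z^!\to\id\to u_*u^*$.
\item Quasi-projective morphisms $p$ have adjunctions $p_!\dashv p^!$, compatible with composition, and $p_!$ satisfies base change. We have $p_!\simeq p_*$ for projective $p$, and $p_!\simeq p_\sharp$ for open immersions.
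\item For $p$ smooth and quasi-projective there is a purity equivalence $p_\sharp\simeq p_!\Sigma^{\Omega_p}$, where $\Sigma^{\Omega_p}$ is the invertible Thom twist.
\end{enumerate}
The equivalences in (M4) and (M5) are compatible with base change. Here, as in (M2), the morphism along which one pulls back need not be representable: the constructions only involve localization, smooth base change, and deformation to the normal cone.

For finite \'etale $s$ we get $s_\sharp\simeq s_*$, and hence a transfer $\id\to s_*s^*\simeq s_\sharp s^*$. It is compatible with base change and is given by tensoring with its value on the unit.

Let $f\colon\Xx\to\Yy$ be a proper \'etale morphism of linearly scalloped stacks. Its diagonal $\Delta$ is finite \'etale. Fppf-locally on $\Yy$, the stack $\Xx$ is a finite disjoint union of classifying stacks of finite groups of invertible order \cite[Remark~2.1 and Proposition~2.4]{Bac22}. We call these groups the \emph{relative stabilizers}.

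\begin{construction}
A \emph{free chart} is a smooth quasi-affine map $p\colon U\to\Xx$ such that $fp$ is representable. Then $fp$ is quasi-affine as well \cite[Proposition~2.4]{Bac22}. The \emph{$f$-free objects} of $\SH(\Xx)$ are those generated under colimits by the objects $p_\sharp Z$, for free charts $p$ and $Z\in\SH(U)$. On them $f^*$ has a partial left adjoint $f_\sharp$. It satisfies $f_\sharp p_\sharp\simeq(fp)_\sharp$, and hence base change. The \emph{Adams transformation} $\Nm\colon f_\sharp X\to f_*X$ is the norm map of \cite{HL13} formed with these partial adjoints, that is, the adjoint of
\[
f^*f_\sharp X\simeq\pr_{1\sharp}\pr_2^*X\xrightarrow{\ \text{transfer}\ }\pr_{1\sharp}\Delta_\sharp\Delta^*\pr_2^*X\simeq X.
\]
\end{construction}

\begin{theorem}[Motivic Adams isomorphism]\label{thm:motivic}
For every proper \'etale morphism $f\colon\Xx\to\Yy$ of linearly scalloped stacks and every $f$-free $X\in\SH(\Xx)$, the map $\Nm\colon f_\sharp X\to f_*X$ is invertible.
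\end{theorem}

We first show that this norm is an exchange map, as in Construction~\ref{con:norm}. For a free chart $p$ put $g=fp$. Let $f'\colon\Xx\times_\Yy U\to U$ and $g'\colon\Xx\times_\Yy U\to\Xx$ be the projections, and let $s\colon U\to\Xx\times_\Yy U$ be the graph of $p$. It is the base change of $\Delta$ along $p'=\id\times p$.

\begin{lemma}\label{lem:mot-ex}
The norm at $p_\sharp Z$ is equivalent to $\Ex_g\colon g_\sharp f'_*s_*Z\to f_*g'_\sharp s_*Z$.
\end{lemma}

\begin{proof}
We have $\pr_2^*p_\sharp Z\simeq p'_\sharp f'^*Z$. By the projection formula, the transfer for $\Delta$ at this object is $p'_\sharp$ applied to the transfer for $s$. Since $\pr_1p'=g'$, the norm is adjoint to
\[
f^*g_\sharp Z\simeq g'_\sharp f'^*Z\longrightarrow g'_\sharp s_*s^*f'^*Z\simeq g'_\sharp s_*Z\simeq p_\sharp Z.
\]
Under $Z\simeq f'_*s_*Z$, the unit $f'^*Z\to s_*Z$ appearing here is the counit of $f'^*\dashv f'_*$ at $s_*Z$. Now apply Lemma~\ref{lem:ex}(2).
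\end{proof}

The main step is to construct some equivalence $f_*p_!\simeq g_!$. We will not need to compare it with the norm, as we only use it to control supports.

\subsection{A Wirthm\"uller isomorphism for punctured cones}
The next lemma is a version for genuine motivic spectra of the contraction principle for $\Gm$-equivariant sheaves, and the homotopy argument is the familiar one; see \cite{Spr84,Bra03}.

\begin{lemma}\label{lem:contraction}
Let $E$ be a vector bundle on a basic stack $\Ss$, and let $m\geq1$. Let $\Rr(E,m)$ be the stack over $\Ss$ classifying a line bundle $L$ together with a nowhere vanishing map $L^{\otimes m}\to E$. Then the forgetful map $h\colon\Rr(E,m)\to\Ss\times B\Gm$ satisfies $h_*\simeq\Sigma h_!$.
\end{lemma}

\begin{proof}
Let $q\colon\Ee\to\Ss\times B\Gm$ be the vector bundle classifying pairs $(L,v\colon L^{\otimes m}\to E)$. Let $z$ be its zero section and $u$ the complement, so that $h=qu$. We claim that $q_*u_!=0$ and $q_!u_*=0$. Granting this, apply $q_*$ and $q_!$ to the cofiber sequence $u_!\to u_*\to z_*z^*u_*$. Since $q_*z_*\simeq\id\simeq q_!z_*$, we get $h_*\simeq z^*u_*\simeq\Sigma h_!$.

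To prove the claim, let $\pr\colon\mathbb A^1\times\Ee\to\Ee$ be the projection and define $a\colon\mathbb A^1\times\Ee\to\Ee$ by $a(t,L,v)=(L,t^mv)$. Then $qa=q\,\pr$. Moreover $a$ restricts to $zq$ at $t=0$ and to the identity at $t=1$. Let $j$ be the inclusion of $\Gm\times\Ee$. Multiplication by $t$ on $L$ is an isomorphism $aj\simeq\pr\,j$ of morphisms of stacks.

Suppose that $z^*Y=0$. Then $a^*Y$ vanishes at $t=0$, so (M3) gives a map
\[
\theta\colon a^*Y\simeq j_\sharp j^*a^*Y\simeq j_\sharp j^*\pr^*Y\to\pr^*Y,
\]
which is invertible away from $t=0$. Given any map $\alpha\colon q^*T\to Y$, form the composite
\[
\pr^*q^*T\simeq a^*q^*T\xrightarrow{\ a^*\alpha\ }a^*Y\xrightarrow{\ \theta\ }\pr^*Y.
\]
As $\pr^*$ is fully faithful, the restrictions of this composite to $t=0$ and to $t=1$ are homotopic. The first factors through zero, and the second is $\alpha$ up to equivalences. So every $\alpha$ is null, and $q_*Y=0$. This shows $q_*u_!=0$.

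Suppose instead that $z^!Y=0$. Then the $!$-restriction of $a^!Y$ to $t=0$ vanishes, and (M3) gives a map $\pr^!Y\to j_*j^*\pr^!Y\simeq a^!Y$ that is invertible away from $t=0$. Given $\alpha\colon Y\to q^!T$, consider $\pr^!Y\to a^!Y\to a^!q^!T\simeq\pr^!q^!T$. The functor $\pr^!$ is fully faithful by (M2) and (M5). Comparing the $!$-restrictions to $t=0$ and $t=1$ shows again that $\alpha$ is null. So $q_!Y=0$, which shows $q_!u_*=0$.
\end{proof}

\subsection{Compactifying a free chart}
Call a vector bundle on $\Xx$ \emph{faithful} if the relative stabilizers act faithfully on its fibers. To pass from a faithful vector bundle to line bundles we use the classical space of complete collineations; see \cite{Tha99}.

\begin{proposition}\label{prop:support}
Let $f\colon\Xx\to\Yy$ be as above, with $\Yy$ basic, and let $V$ be a faithful vector bundle on $\Xx$. Let $p\colon U\to\Xx$ be a map such that $p$ and $g=fp$ are quasi-projective. Suppose that there are a vector bundle $W$ on $\Yy$ and an epimorphism $\varphi\colon g^*W\to p^*V$. Then $f_*p_!\simeq g_!$.
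\end{proposition}

\begin{proof}
Adding trivial summands, we may assume that $V$ and $W$ have constant ranks $r\leq n$.

\smallskip
\emph{Step 1: complete collineations.}
Over $\mathbb Z$, map the scheme of surjective $r\times n$ matrices to
\[
\prod_{k=1}^r\mathbb P\bigl(\Hom(\Lambda^k\mathbb Z^n,\Lambda^k\mathbb Z^r)\bigr)
\]
by taking exterior powers, where $\mathbb P$ denotes the space of lines. The schematic image $\mathrm{Col}$ is projective and invariant under $\GL_n\times\GL_r$. Its geometric points $([\psi_1],\dots,[\psi_r])$ have the following property.
\begin{enumerate}
\item[$(*)$] After a field extension, there is a basis $v_1,\dots,v_r$ such that $v_1\wedge\dots\wedge v_k$ lies in the image of $\psi_k$ for all $k$.
\end{enumerate}
Indeed, after a field extension the point is the specialization of a surjective matrix $\psi$ over the fraction field of a valuation ring $O$. Changing bases over $O$, we can make $\psi$ diagonal with nonzero entries $d_1,\dots,d_r$ such that $d_{k+1}/d_k\in O$. Then $(d_1\cdots d_k)^{-1}\Lambda^k\psi$ is integral, and its image contains the wedge of the first $k$ basis vectors. Its reduction is thus nonzero and spans the line $[\psi_k]$. This proves $(*)$.

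Put $H_k=\mathcal{H}om(\Lambda^kf^*W,\Lambda^kV)$. Twisting $\mathrm{Col}$ by the frame bundles of $f^*W$ and $V$ gives a projective morphism
\[
c\colon\Pp\subseteq\mathbb P(H_1)\times_\Xx\dots\times_\Xx\mathbb P(H_r)\longrightarrow\Xx,
\]
with tautological line bundles $L_k\subseteq c^*H_k$. The nowhere vanishing sections $\Lambda^k\varphi$ define a quasi-projective lift $\tilde p\colon U\to\Pp$ of $p$, and they trivialize each $\tilde p^*L_k$.

\smallskip
\emph{Step 2: the line bundles detect automorphisms.}
Let $\gamma$ be an automorphism over $\Yy$ of a geometric point of $\Pp$, and suppose that it acts trivially on every $L_k$. It is an element of a relative stabilizer of $f$, so it acts trivially on $f^*W$. Hence $\Lambda^k\gamma\circ\psi_k=\psi_k$ for all $k$. By $(*)$ it fixes each $v_1\wedge\dots\wedge v_k$, and so it acts unipotently on $V$. Its order is invertible, so it acts trivially on $V$. Therefore $\gamma=1$.

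\smallskip
\emph{Step 3: a finite map to a product of punctured cones.}
Choose $m\geq 1$ divisible by the orders of all relative stabilizers. As these orders are invertible, $f_*\Sym^m(H_k^\vee)$ is a vector bundle on $\Yy$ whose formation commutes with base change. Let $E_k$ be its dual. We claim that the evaluation map $c^*f^*E_k^\vee\to L_k^{\otimes-m}$ is surjective. To see this, let $\psi\ne0$ lie in a geometric fiber of $H_k$, with relative stabilizer $N$. Choose a linear form $\lambda$ with no zero on the orbit $N\psi$. Then $\prod_{\gamma\in N}(\lambda\circ\gamma)^{m/|N|}$ is an invariant form of degree $m$ that does not vanish at $\psi$.

The duals of the evaluation maps define a morphism
\[
b\colon\Pp\longrightarrow\Rr\coloneqq\Rr(E_1,m)\times_\Yy\dots\times_\Yy\Rr(E_r,m).
\]
It is representable by Step 2, since $\Pp\to\Yy$ is Deligne--Mumford. It is proper, because $\Pp$ is proper over $\Yy$, while $\Rr$ is a $\mu_m^r$-gerbe over a product of projective bundles and hence separated over $\Yy$. It is quasi-finite, because on geometric fibers the maps $\mathbb P(H_k)\to\mathbb P(E_k)$ pull $\mathcal O(1)$ back to the ample bundle $\mathcal O(m)$. So $b$ is finite. As $\Rr$ is basic, $b$ is projective.

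\smallskip
\emph{Step 4: conclusion.}
Let $h\colon\Rr\to\Yy\times B\Gm^r$ be the forgetful map, let $\rho$ be the projection to $\Yy$, and let $e$ be the section of $\rho$ given by the trivial line bundles. By Step 1 the diagram
\[
\begin{tikzcd}
U\ar[d,"\tilde p"']\ar[rr,"g"]&&\Yy\ar[d,"e"]\\
\Pp\ar[r,"b"]\ar[d,"c"']&\Rr\ar[r,"h"]&\Yy\times B\Gm^r\ar[d,"\rho"]\\
\Xx\ar[rr,"f"']&&\Yy
\end{tikzcd}
\]
commutes. Both $h$ and $e$ are composites of $r$ maps of the kind treated in Lemma~\ref{lem:contraction}; for $e$ one uses $\Rr(\mathcal O,1)=\Ss$. Hence $h_*\simeq\Sigma^rh_!$ and $e_*\simeq\Sigma^re_!$. Since $b$ and $c$ are projective, we obtain
\begin{align*}
f_*p_!&\simeq f_*c_*\tilde p_!\simeq\rho_*h_*b_*\tilde p_!\simeq\Sigma^r\rho_*h_!b_!\tilde p_!\\
&\simeq\Sigma^r\rho_*e_!g_!\simeq\rho_*e_*g_!\simeq g_!.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:local}
There is a quasi-affine Nisnevich cover of $\Yy$ by basic stacks $\Yy_\alpha$ such that each $\Xx\times_\Yy\Yy_\alpha$ has a faithful vector bundle.
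\end{lemma}

\begin{proof}
Since $\Xx$ is linearly scalloped, it has a quasi-affine Nisnevich cover $\Xx'\to\Xx$ such that $\Xx'$ carries a vector bundle on which all stabilizers act faithfully. By \cite[Section~3]{Bac22}, base change along $f$ has a right adjoint $f_\otimes$ on smooth quasi-affine stacks, given by Weil restriction. Put $\Yy'=f_\otimes\Xx'$. It is \'etale over $\Yy$ by the infinitesimal criterion.

The preimage in $\Xx$ of a residual gerbe of $\Yy$ is a finite disjoint union of residual gerbes, so it lifts to $\Xx'$. Thus every residual gerbe of $\Yy$ lifts to $\Yy'$, and $\Yy'\to\Yy$ is a Nisnevich cover. Pulling back along the representable counit $\Xx\times_\Yy\Yy'\to\Xx'$ gives a faithful vector bundle. Finally, refine $\Yy'$ by a cover by basic stacks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:motivic}]
Source and target of the norm preserve colimits, so we may take $X=p_\sharp Z$ for a free chart $p$. By Lemma~\ref{lem:mot-ex} we must show that $\Ex_g$ is invertible at $s_*Z$. By smooth base change this is Nisnevich-local on $\Yy$. Using Lemma~\ref{lem:local}, we may therefore assume that $\Yy$ is basic and that $\Xx$ has a faithful vector bundle $V$. The frame bundle of $V$ is affine over $\Yy$, so $\Xx$ has the resolution property too \cite{Gro17}.

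The map $g$ is quasi-affine of finite type, and $\Yy$ has the resolution property. This has two consequences. First, $p^*V$ is a quotient of $g^*W$ for some vector bundle $W$ on $\Yy$. Second, $g$ factors as
\[
U\xrightarrow{\ \iota\ }O\xrightarrow{\ j\ }\mathbb P\xrightarrow{\ \pi\ }\Yy,
\]
where $\iota$ is a closed immersion, $j$ is a quasi-compact open immersion, and $\pi$ is a projective bundle. Denote their base changes along $f$ by primes, and the base changes of $f$ by $f_O$ and $f_{\mathbb P}$.

By (M4) and (M5) we have $g_\sharp\simeq\pi_*j_\sharp\iota_*\Sigma^{\Omega_g}$, compatibly with base change along $f$. So $\Ex_g$ is the composite of the mates of the base change equivalences of these four functors; see Appendix~\ref{app}. The mates for $\pi_*$, $\iota_*$, and $\Sigma^{\Omega_g}$ are invertible by Remark~\ref{rk:mates}. With $Z'=\Sigma^{\Omega_g}Z$, it remains to show that
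\[
\Ex_j\colon j_\sharp f_{O*}\iota'_*s_*Z'\longrightarrow f_{\mathbb P*}j'_\sharp\iota'_*s_*Z'
\]
is invertible.

The target is $f_{\mathbb P*}\bar p_!Z'$ for the quasi-projective map $\bar p=j'\iota's\colon U\to\Xx\times_\Yy\mathbb P$. Proposition~\ref{prop:support} applies to $f_{\mathbb P}$ and $\bar p$, with the pullbacks of $V$ and $W$. It shows that the target is equivalent to $(j\iota)_!Z'\simeq j_\sharp\iota_*Z'$. Thus source and target of $\Ex_j$ both lie in the image of the fully faithful functor $j_\sharp$. Since $j^*\Ex_j$ is invertible by Lemma~\ref{lem:ex}(4), so is $\Ex_j$.
\end{proof}

\appendix
\section{Exchange maps}\label{app}

Consider a cartesian square
\[
\begin{tikzcd}
A'\ar[r,"g'"]\ar[d,"f'"']&A\ar[d,"f"]\\
B'\ar[r,"g"']&B,
\end{tikzcd}
\]
either in a context or in stacks; in the latter case put $\Cc=\SH$. Let $F\colon\Cc(B')\to\Cc(B)$ and $F'\colon\Cc(A')\to\Cc(A)$ be functors. The \emph{mate} of a transformation $f^*F\to F'f'^*$ is the map $Ff'_*\to f_*F'$ adjoint to $f^*Ff'_*\to F'f'^*f'_*\to F'$. Mates are compatible with pasting of squares \cite[Proposition~2.2]{KS74}.

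\begin{remark}\label{rk:mates}
If $F$ and $F'$ are equivalences, the mate of an invertible transformation is invertible. If $F=g_*$ and $F'=g'_*$, the mate of the base change map $f^*g_*\to g'_*f'^*$ is the canonical equivalence $g_*f'_*\simeq f_*g'_*$.
\end{remark}

Now suppose that $g$ is faithful, respectively smooth and quasi-projective. Passing to right adjoints turns the base change equivalence $g'_\sharp f'^*\simeq f^*g_\sharp$ into $g^*f_*\simeq f'_*g'^*$. The two therefore induce the same equivalence
\[
\Hom(g_\sharp Y,f_*Z)\simeq\Hom(f'^*Y,g'^*Z).
\]
The \emph{exchange map} $\Ex_g\colon g_\sharp f'_*X\to f_*g'_\sharp X$ is the map corresponding to the composite $f'^*f'_*X\to X\to g'^*g'_\sharp X$ of counit and unit.

\begin{lemma}\label{lem:ex}
The exchange map has the following properties.
\begin{enumerate}[\upshape(1)]
\item It is adjoint to $f'_*X\to f'_*g'^*g'_\sharp X\simeq g^*f_*g'_\sharp X$. In other words, it is the Beck--Chevalley map of $f_*$.
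\item It is adjoint to $f^*g_\sharp f'_*X\simeq g'_\sharp f'^*f'_*X\to g'_\sharp X$. In other words, it is the mate of $f^*g_\sharp\simeq g'_\sharp f'^*$.
\item If $q\colon B''\to B'$ is a second such map, with base change $q'$, then $\Ex_{gq}$ is the composite of $g_\sharp\Ex_q$ and $\Ex_gq'_\sharp$.
\item If $g$ is a monomorphism, then $g^*\Ex_g$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) spell out the two descriptions of the equivalence of mapping spaces. Part (3) follows from (2) and pasting. In (4), the units of $g_\sharp\dashv g^*$ and $g'_\sharp\dashv g'^*$ are invertible by base change, so the claim follows from (1).
\end{proof}

\end{document}
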